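# Deciding equality in type theory with shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riehl and Shulman's type theory with shapes adds extension types to Martin-Löf type theory, with domains described by a chosen coherent theory. Its best known instance, simplicial type theory, is a language for synthetic ∞-category theory. Two terms can be equal because of a case distinction that occurs in neither of them, and it has not been known for which coherent theories equality is decidable.

We show that judgmental equality and type checking are Turing equivalent to a problem about finite chains of homomorphisms between models of the coherent theory. Hence both are decidable for simplicial type theory, and for shapes described by distributive lattices, commutative rings or linear arithmetic. They can nevertheless be undecidable when entailment between shapes is decidable. The proof rests on the universes with realignment that Gratzer, Shulman and Sterling constructed in every Grothendieck topos.

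## 1 Introduction

An *extension type* classifies the functions on a shape that take prescribed values, judgmentally, on a subshape. Riehl and Shulman [RS17] formulated these types over an arbitrary coherent theory of shapes. The mechanism has several uses:

1. A directed interval gives simplicial type theory, a variant of which is implemented in the proof assistant Rzk [KSA26].
2. The path types of cubical type theory [CCHM18] are extension types.
3. Extension types over propositional symbols control the unfolding of definitions [GSACB22].

In each case a type checker must decide judgmental equality. Sterling and Angiuli [SA21] showed how to do this for Cartesian cubical type theory, and Gratzer et al. [GSACB22] for a meet-semilattice of propositions. An adaptation to the simplicial case was announced by Weinberger, Ahrens, Buchholtz and North [WABN22]. We know of no complete published proof for that case, and of no result for a general theory of shapes.

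One might expect that deciding entailment between shapes is enough. We show that it is not, and we identify the exact requirement.

### 1.1 Shape theories and the chain problem

**Definition 1.1.1.** Fix a computably presented many-sorted signature, whose terms we call *index terms*. A *tope* is a formula built from atomic formulas, including equations, by $\top,\wedge,\bot,\vee$. A *shape theory* $\mathbb S$ is a recursively enumerable set of sequents $\varphi\vdash\psi$ between topes.

By the completeness theorem, a sequent is derivable exactly when it holds in all set models of $\mathbb S$. The letters $x,y$ stand for lists of variables, possibly empty.

**Definition 1.1.2.** A *point* over $x$ is the set $p$ of topes in $x$ that are true of a given tuple in a model of $\mathbb S$.

The tuple generates a countable submodel $M_p$, which $p$ determines up to isomorphism. If $q$ is a point over $x,y$, then $p\subseteq q$ exactly when some homomorphism $M_p\to M_q$ preserves $x$.

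**Definition 1.1.3.** An instance of the *chain problem* for $\mathbb S$ consists of disjoint lists $x_0,\dots,x_r$ and topes $\psi_j,\chi_j$ in $x_{\le j}=x_0,\dots,x_j$. It is *solvable* if there are points $p_0\subseteq\dots\subseteq p_r$, with $p_j$ over $x_{\le j}$, such that $\psi_j\in p_j$ and $\chi_j\notin p_j$ for all $j$.

For $r=0$ this asks whether $\psi_0\nvdash\chi_0$.

### 1.2 Axioms for type theory with shapes

**Definition 1.2.1.** The contexts of the type theory $\mathbf T$ over $\mathbb S$ consist of index variables, tope hypotheses and term variables. Its rules are the following.

- **(T1)** Topes obey the rules of coherent logic and the axioms of $\mathbb S$. Proofs of topes are unique. Provably equal index terms are judgmentally equal, as are interderivable topes.
- **(T2)** *Splitting.* If $\varphi\vee\psi$ holds, then types or terms $a$ under $\varphi$ and $b$ under $\psi$ that agree under $\varphi\wedge\psi$ have a unique amalgamation $[a,b]$. If $\bot$ holds, there is a unique type and a unique term $[\,]$.
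- **(T3)** Types have cumulative levels $\mathrm{Ty}_0\subseteq\mathrm{Ty}_1\subseteq\cdots$. There are universes $\mathsf U_i\in\mathrm{Ty}_{i+1}$, with inverse operations $\mathsf{El}_i,\mathsf{code}_i$ between terms of $\mathsf U_i$ and $\mathrm{Ty}_i$. Each level has $\Pi,\Sigma,\mathbf 1$ with β and η laws. It also has natural numbers $\mathsf N$ and intensional identity types, with dependent eliminators into every level and their β laws.
- **(T4)** Let $\chi\vdash\psi$ be topes that may mention new index variables $y$. Let $A$ be a type under $y,\psi$, and let $a:A$ under $y,\chi$. There is a type $\mathsf{Ext}_{y\mid\psi}(A;\chi\mapsto a)$ of the level of $A$. Abstraction and application put its terms in bijection with the terms $b:A$ under $y,\psi$ that equal $a$ under $\chi$.

All operations commute with substitution and with the inclusions of levels. We omit $y$ if it is empty, $\psi$ if it is $\top$, and $\chi\mapsto a$ if $\chi$ is $\bot$.

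A model of $\mathbf T$ is a category with families carrying this structure. This notion is essentially algebraic. The *syntax* is the initial model $\mathcal T$, whose elements are named by fully annotated expressions. No operation produces an index term or a tope from a term, so those of $\mathcal T$ all come from $\mathbb S$.

**Remark 1.2.2.** Riehl and Shulman require $\psi$ and $\chi$ in **(T4)** to mention only $y$. We call this the *closed variant* and treat it as well. Axioms without computation rules, such as univalence, can be regarded as variables in the context.

**Example 1.2.3.** The simplicial theory is that of a linear order with distinct endpoints $0$ and $1$. Take index variables $s,t$ and a term variable
$$F:\mathsf{Ext}_{s=0\wedge t=1}(\mathsf N)\to\mathsf{Ext}(\mathsf N;\ s\le t\mapsto 0).$$
Then $Ff=Fg$ for all $f,g$. Under $s\le t$ both sides take the value $0$. Under $t\le s$ we have $f=g$, because their domain is empty. The tope $t\le s$ occurs in neither term.

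### 1.3 From realignment to a decision procedure

**Theorem 1.3.1.** *For every shape theory, the following problems are Turing equivalent: the chain problem, judgmental equality of well-formed expressions of $\mathbf T$, and type checking of fully annotated expressions of $\mathbf T$. In the closed variant, the last two still reduce to the first.*

A variable of type $\mathsf{Ext}(\mathsf U_0;\varphi\mapsto A)$ names an unknown type that must become *equal* to $A$ where $\varphi$ holds. Interpreting it is a realignment problem. By **(T2)**, the problem is posed in a topos of sheaves, which need not be a presheaf topos. Gratzer, Shulman and Sterling [GSS22] proved that such problems can be solved in every Grothendieck topos.

Their construction is classical, so it does not itself supply an algorithm. We therefore translate $\mathbf T$ syntactically into an extensional theory with a realignment operation. The translation assigns a tree to each term. One sheaf model shows that this tree can be written in a small first-order grammar, and another shows that it determines the term.

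The translation is a form of normalization by evaluation [BS91, Coq19]. Reflecting a neutral term together with its value on a tope, and realigning in order to reflect at a universe, are ideas of Sterling and Angiuli [SA21]. The first sheaf argument follows the definability proofs of Lafont [Laf88] and of Fiore and Simpson [FS99].

### 1.4 Structure of the paper

**Section 2** recalls strict universes and the induction principle that we use with them.

**Section 3** introduces the extensional theory and reduces equality of its trees to the chain problem.

**Section 4** constructs the translation, shows that it is faithful, and proves Theorem 1.3.1.

**Section 5** gives decidable and undecidable instances.

**Foundational assumptions.** The metatheory is ZFC with arbitrarily large strongly inaccessible cardinals.

## 2 Reviewing strict universes and sconing

### 2.1 Universes with realignment

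**Theorem 2.1.1** ([GSS22, §§4.3–4.4]). *Let $\mathcal G$ be a Grothendieck topos and $\kappa$ a sufficiently large strongly inaccessible cardinal. The relatively $\kappa$-compact maps contain all monomorphisms, are stable under pullback, and are closed under composition and pushforward. They have a generic map $\pi_\kappa$ such that every cartesian square $h\to\pi_\kappa$ extends along every cartesian monomorphism $h\rightarrowtail f$ with $f$ in the class. For inaccessible $\mu>\kappa$, the base of $\pi_\kappa$ is $\mu$-compact and there is a cartesian monomorphism $\pi_\kappa\rightarrowtail\pi_\mu$.*

We use realignment in the internal form of Orton and Pitts [OP16], which follows by [GSS22, §5.1]. Suppose we are given a small type $B$, a proposition $\varphi$, and under $\varphi$ a small type $A$ with an isomorphism $A\cong B$. We obtain a small type $G$ and an isomorphism $G\cong B$ that equal the given data under $\varphi$. We call this *realigning $B$ onto $A$ along $\varphi$*.

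**Corollary 2.1.2.** *The topos $\mathcal G$ has universes $\mathcal U_0\subseteq\mathcal U_1\subseteq\cdots$ with realignment, each small for the next, and codes for $\Pi$, $\Sigma$, $\mathbf 1$, equality and W-types that commute with the inclusions. Any given set of families can be assumed to be $\mathcal U_0$-small.*

*Proof.* Take an increasing sequence of large enough inaccessibles. Each class is closed under W-types, since over a compact base the initial chain converges below the inaccessible. The formation data for a connective at level $i$ embed in those at level $i+1$. Define the code at level $i+1$ by realigning along this embedding, as in [GSS22, §1.2]. ∎

### 2.2 Sconing in a Grothendieck topos

We use the method of Bocquet, Kaposi and Sattler [BKS23], with sheaves in place of presheaves. It applies to $\mathbf T$ and to the theory $\mathbf E$ of Section 3.

**Construction 2.2.1.** For a context $\Gamma$ of a model $\mathcal C$, the telescopes over $\Gamma$ form a model $\mathcal C/\!/\Gamma$, functorially in $\Gamma$. Given a functor from a site $\mathcal W$ to $\mathcal C$, sheafify $W\mapsto\mathcal C/\!/W$. Sheafification preserves finite limits, so the result is a model internal to $\mathrm{Sh}(\mathcal W)$. Its closed elements at stage $W$ are, locally, elements of $\mathcal C$ in context $W$.

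**Definition 2.2.2.** A *computability structure* on an internal model consists of the following data in the topos.

- For each sort of the theory, a family of *witnesses* over its closed elements. The witnesses for a term depend on a witness for its type.
- For each operation, a function from witnesses for the arguments to a witness for the result. A witness for an argument under a binder assigns witnesses to its instances at witnessed elements.

These functions must satisfy the equations of the theory.

**Lemma 2.2.3.** *Given a computability structure, every syntactic type or term in context $\Gamma$ has a witness at each closed instance of $\Gamma$ whose entries have witnesses. This assignment preserves all operations.*

*Proof.* Define an ordinary model. A context is a syntactic context $\Gamma$ with an object $\Gamma^*$ over the object of closed instances of $\Gamma$. An element of a sort is a syntactic element with a section of its witnesses over $\Gamma^*$. Contexts are extended by pullback, substitution is precomposition, and operations act pointwise. The projection to the syntax is a morphism of models, so it has a section by initiality. ∎

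## 3 Generalities on trees

### 3.1 An extensional metalanguage

**Definition 3.1.1.** The theory $\mathbf E$ has the following rules.

- **(E1)** It has $\Pi,\Sigma,\mathbf 1$, W-types, equality types with reflection and unique proofs, and cumulative universes as in **(T3)**. Inductive families are then definable [GH04].
- **(E2)** The sorts of $\mathbb S$ are types of level $0$, and so is a type $\mathbb F$ of topes. We write $[\varphi]$ for the type $\varphi=\top$. These satisfy **(T1)** and **(T2)**. Conjunction is dependent: in $\varphi\wedge\psi$, the tope $\psi$ need only be defined under $\varphi$.
- **(E3)** Each universe has realignment along the propositions $[\varphi]$.
- **(E4)** There are types $v$ of *names* and $o$ of *trees*, of level $0$, with constants
$$\mathtt{var}:v\to o,\qquad \mathtt{st}:o\to\textstyle\prod_{\varphi:\mathbb F}([\varphi]\to o)\to o,$$
and the equation $\mathtt{st}(n,\varphi,m)=m$ under $\varphi$. There is also a *node constant* for each fully annotated operation in **(T3)** and **(T4)**. Node constants satisfy no equations.

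The type of a node constant is obtained by replacing types and terms by trees, and bound term variables by bound names. Index terms, topes and bound hypotheses are kept, and side conditions are dropped. For example, if $I$ is the product of the sorts of $y$, then
$$\mathtt{Pi}:o\to(v\to o)\to o,\qquad \mathtt{app}:o\to(v\to o)\to o\to o\to o,$$
$$\mathtt{Ext}:\textstyle\prod_{\psi,\chi:I\to\mathbb F}\big(\prod_y[\psi y]\to o\big)\to\big(\prod_y[\chi y]\to o\big)\to o.$$
The constants for abstraction and application in **(T4)** are called $\mathtt{elam}$ and $\mathtt{eapp}$.

Each argument of a node constant or of $\mathtt{st}$ has one of four kinds:

- **(a)** a tree under zero or more bound names;
- **(b)** an index term;
- **(c)** a tope under a list $y$ of bound index variables;
- **(d)** a tree under $y$ and under the hypothesis given by an earlier argument of kind (c).

**Lemma 3.1.2.** *A Grothendieck topos becomes a model of $\mathbf E$ once we choose an internal model of $\mathbb S$, a subobject $\mathbb F\subseteq\Omega$ containing $\top$ and the atomic topes and closed under finite joins and dependent conjunction, and an interpretation of* **(E4)**.

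*Proof.* Corollary 2.1.2 gives **(E1)** and **(E3)**. Splitting holds because the empty subobject is initial and a union is the pushout over the intersection. ∎

**Corollary 3.1.3.** *A sequent between topes of $\mathbb S$ holds in $\mathbf E$ if and only if it is derivable in $\mathbb S$.*

*Proof.* Each set model of $\mathbb S$ extends to a model of $\mathbf E$ with $\mathbb F=2$ and $v=o=1$. The other direction is **(E2)**. ∎

### 3.2 Every tree is elementary

**Definition 3.2.1.** A context of $\mathbf E$ is *elementary* if it consists of index variables, name variables and topes of $\mathbb S$. The elementary index terms and topes are those of $\mathbb S$, and the elementary names are the variables. *Elementary trees* are generated by splitting and by applying the constants of **(E4)** to elementary arguments, with binders written as λ-abstractions.

**Proposition 3.2.2.** *Every term of type $o$ in an elementary context is equal in $\mathbf E$ to an elementary tree, and such a tree can be computed.*

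*Proof.* Let $\mathcal W$ be the category of elementary contexts and substitutions of elementary index terms and names. A context $W$ is covered by $W.\varphi_1,\dots,W.\varphi_s$ when its hypotheses entail $\bigvee_j\varphi_j$. We put a computability structure on the internal model that Construction 2.2.1 obtains from the syntax of $\mathbf E$. Its presheaves of terms are already sheaves, by splitting.

*Type formers.* A witness for a closed type $A$ of level $i$ is a family $A^*:\mathrm{Tm}(A)\to\mathcal U_i$, and a witness for $a:A$ is an element $a^*$ of $A^*(a)$. Set
$$(\Pi AB)^*(f)=\textstyle\prod_{a,a^*}B^*(a,a^*)(fa),\qquad (\Sigma AB)^*(a,b)=\sum_{a^*}B^*(a,a^*)(b),$$
$$\mathbf 1^*(a)=1,\qquad (a=b)^*(e)=(a^*=b^*),\qquad \mathsf U_i^*(c)=\mathrm{Tm}(\mathsf{El}_i\,c)\to\mathcal U_i.$$
For a W-type, take the inductive family whose constructor sends witnesses for $a$ and $f$ to a witness for $\sup(a,f)$. The term formers are interpreted by the corresponding operations of the topos, which satisfy the same equations. Cumulativity follows from Corollary 2.1.2.

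*Base types.* For the index sorts, $\mathbb F$, $v$ and $o$, take the subsheaf of locally elementary terms. These witnesses are unique when they exist, so equations at base types need no checking.

A locally elementary tree is elementary, by iterated splitting. A tope that equals $\psi_j$ on each $\varphi_j$ of a cover equals $\bigvee_j(\varphi_j\wedge\psi_j)$, so a locally elementary tope is elementary too.

The first-order operations clearly preserve these subsheaves. For a constant with binders, first pass to a cover on which its index arguments are elementary. Then evaluate each binding argument at the stage obtained by adjoining its bound variables and hypothesis. For kind (d), that hypothesis has already been shown to be elementary. The new variables have witnesses, so the body is elementary. By the η law, so is the whole term. Dependent conjunction is treated in the same way.

*Splitting.* If $\varphi,\psi$ are elementary and $\varphi\vee\psi$ holds at a stage, they cover it by Corollary 3.1.3. Compatible witnesses therefore amalgamate uniquely. A stage at which $\bot$ holds has the empty cover.

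*Realignment.* Let $g:G\cong B$ be obtained in $\mathbf E$ by realigning $B$ onto $A$ along $\varphi$. Under $\varphi$, the witness for the given isomorphism provides isomorphisms $A^*(a)\cong B^*(ga)$. Define $G^*(a)$ by realigning $B^*(ga)$ onto $A^*(a)$ along $\varphi$ in $\mathrm{Sh}(\mathcal W)$. The resulting isomorphisms form a witness for $g$, and both witnesses restrict to the given ones.

At stage $W$, the variables of $W$ have witnesses. Lemma 2.2.3 now shows that every tree in context $W$ is elementary. To compute the elementary tree, enumerate derivations in $\mathbf E$. ∎

### 3.3 Comparing elementary trees

**Definition 3.3.1.** Let $n$ be an elementary tree and $p$ a point containing its hypotheses. The *head* of $n$ at $p$ is found by repeating two steps at the root:

- replace a splitting by its first branch whose tope lies in $p$;
- replace $\mathtt{st}(n',\varphi,m)$ by $m$ if $\varphi\in p$.

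We write $n\approx_p n'$ when the two heads are the same $\mathtt{var}\,k$, or have the same constant and matching arguments. Bound variables are renamed to be the same and fresh, and matching is defined recursively by kind:

- **(a)** $m\approx_p m'$;
- **(b)** the equation between the two index terms lies in $p$;
- **(c)** $\psi\in q\Leftrightarrow\psi'\in q$ for every point $q\supseteq p$ over the variables extended by $y$;
- **(d)** $m\approx_q m'$ for every such $q$ that contains both hypotheses.

**Proposition 3.3.2.** *Elementary trees $n,n'$ under a hypothesis $\Phi$ are equal in $\mathbf E$ if and only if $n\approx_p n'$ for every point $p\ni\Phi$.*

*Proof.* *Sufficiency.* We show by induction that if $n\approx_p n'$, then $n=n'$ under some $\theta\in p$. Passing to the heads is valid under finitely many topes in $p$. Arguments of kinds (a) and (b) are immediate.

For kind (c), the compactness theorem gives $\theta\in p$ under which $\psi$ and $\psi'$ are interderivable, and hence equal.

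For kind (d), each relevant $q$ contains a tope $\theta_q$ under which $m=m'$. No model satisfies $p$, the hypotheses $\psi,\psi'$, and all the $\neg\theta_q$. By compactness,
$$\theta\wedge\psi\wedge\psi'\vdash\theta_{q_1}\vee\dots\vee\theta_{q_s}$$
for some $\theta\in p$. Splitting gives $m=m'$ under $\theta\wedge\psi\wedge\psi'$.

The conjunction of the topes found for all arguments proves the claim. A last use of compactness covers $\Phi$ by finitely many such $\theta$.

*Necessity.* We build a model in the topos of functors from countable models of $\mathbb S$ to sets. Use the tautological model of $\mathbb S$, take $\mathbb F=\Omega$, and let $v$ be the constant functor $\mathbb N$.

Following [CHM18], construct $o$ as an increasing transfinite union of functors $o_\alpha$, starting from the empty functor. At a successor stage, add at each model $M$ the formal nodes $c(a)$, where $c$ is a constant of **(E4)** and $a$ is an argument list at $M$ with trees in $o_\alpha$. Omit the nodes $\mathtt{st}(n,\varphi,m)$ for which $\varphi$ holds at $M$. Homomorphisms act on arguments, except that $\mathtt{st}(n,\varphi,m)$ is sent to the value of $m$ once $\varphi$ holds. The number of trees in an argument list is bounded by a fixed cardinal, so the union stabilizes. It interprets **(E4)**, and Lemma 3.1.2 applies.

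Evaluate $n$ and $n'$ at $M_p$, giving distinct values to distinct names. Each has the value of its head, which is a formal node. Equal values therefore have the same constant and equal arguments. Evaluate these arguments at fresh names, or along the homomorphisms $M_p\to M_q$. Induction gives $n\approx_p n'$. ∎

**Corollary 3.3.3.** *From two terms of type $o$ in an elementary context, one can compute finitely many instances of the chain problem such that the terms are equal exactly when none is solvable.*

*Proof.* Make the terms elementary and unfold the negation of Definition 3.3.1. The heads are selected by finitely many conditions $\varphi\in p$ or $\varphi\notin p$. A failure is then a clash of heads or a failure in a single argument. Kinds (a) and (b) impose further conditions on the same point. Kinds (c) and (d) assert the existence of one larger point and impose conditions there.

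Each of the finitely many ways to fail thus describes a chain of points. At each point, conjoin the positive conditions to get $\psi_j$ and disjoin the topes in the negative conditions to get $\chi_j$. Include $\Phi$ in $\psi_0$. ∎

## 4 Main result: a faithful quotation

### 4.1 Residual types

**Definition 4.1.1.** In $\mathbf E$, a *residual type* $X$ of level $i$ consists of:

- a carrier $|X|$ of level $i$;
- a tree $\ulcorner X\urcorner$;
- a function ${\downarrow}:|X|\to o$;
- for $n:o$, $\varphi:\mathbb F$ and $e:[\varphi]\to|X|$, an element ${\uparrow}(n,\varphi,e):|X|$ that equals $e$ under $\varphi$.

Residual types of level $i$ form a type $R_i$ of level $i+1$.

**Notation 4.1.2.** We abbreviate ${\uparrow}(n,\bot,[\,])$ to ${\uparrow}n$. If a tree $n(e)$ depends on $e:|X|$, then $\langle e\rangle n(e)$ denotes $\lambda k.\,n({\uparrow}_X\mathtt{var}\,k):v\to o$. Proofs of equations are suppressed.

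**Construction 4.1.3.** Each model $\mathcal C$ of $\mathbf E$ yields a model $\mathcal C^\circ$ of $\mathbf T$ with the same contexts, index terms and topes. Its types are residual types, and its terms are elements of their carriers. Rules **(T1)** and **(T2)** follow from **(E2)**. The type formers are as follows.

*Products and sums.* Given $X$ and a family $Y$, let $c$ be the argument list $\ulcorner X\urcorner,\langle e\rangle\ulcorner Ye\urcorner$. The product has carrier $\prod_e|Ye|$ and tree $\mathtt{Pi}(c)$, with
$${\downarrow}f=\mathtt{lam}(c,\langle e\rangle{\downarrow}(fe)),\qquad {\uparrow}(n,\varphi,f)=\lambda e.\,{\uparrow}(\mathtt{app}(c,n,{\downarrow}e),\varphi,fe).$$
The sum has carrier $\sum_e|Ye|$ and tree $\mathtt{Sigma}(c)$, with
$${\downarrow}(e,d)=\mathtt{pair}(c,{\downarrow}e,{\downarrow}d),\qquad {\uparrow}(n,\varphi,(e,d))=\big({\uparrow}(\mathtt{fst}(c,n),\varphi,e),\ {\uparrow}(\mathtt{snd}(c,n),\varphi,d)\big).$$
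The unit type has carrier $\mathbf 1$ and tree $\mathtt{Unit}$, with ${\downarrow}\star=\mathtt{star}$.

*Extension types.* Given $\psi,\chi,X,a$ as in **(T4)**, let $c$ be $\psi,\chi,\lambda y.\ulcorner Xy\urcorner,\lambda y.{\downarrow}(ay)$. The carrier consists of the functions $f:\prod_y[\psi y]\to|Xy|$ that equal $a$ under $\chi$. The tree is $\mathtt{Ext}(c)$, and
$${\downarrow}f=\mathtt{elam}(c,\lambda y.{\downarrow}(fy)),\qquad {\uparrow}(n,\varphi,f)=\lambda y.\,{\uparrow}\big(\mathtt{eapp}(c,n,y),\ \varphi\vee\chi y,\ [fy,ay]\big).$$
The splitting is well formed because $f$ extends $a$. In all these cases, the term formers and their β and η laws are those of the carriers.

*Universes.* The universe has carrier $R_i$ and tree $\mathtt U_i$, with ${\downarrow}X=\mathtt{code}_i\ulcorner X\urcorner$. To define $G={\uparrow}(n,\varphi,X)$, form
$$B=\{(m,e)\mid m:o,\ e:[\varphi]\to|X|,\ m={\downarrow}e\text{ under }\varphi\}.$$
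Under $\varphi$, the map $e\mapsto({\downarrow}e,e)$ is an isomorphism $|X|\cong B$. Let $|G|$ be the realignment of $B$ onto $|X|$ along $\varphi$. Writing its elements as pairs, put
$$\ulcorner G\urcorner=\mathtt{st}(\mathtt{El}_i\,n,\varphi,\ulcorner X\urcorner),\qquad {\downarrow}(m,e)=m,$$
$${\uparrow}_G(n',\varphi',(m,e))=\big(\mathtt{st}(n',\varphi\vee\varphi',[{\downarrow}e',m]),\ e'\big),\quad\text{where }e'={\uparrow}_X(n',\varphi',e).$$
Under $\varphi\wedge\varphi'$ we have $e'=e$, so the two branches agree. Under $\varphi'$ the result is $(m,e)$. Under $\varphi$ all four components of $G$ equal those of $X$, as required.

*Identity types.* For $e,d:|X|$, let $r=\mathtt{refl}(\ulcorner X\urcorner,{\downarrow}e)$. The carrier consists of pairs $(m,\zeta):o\times\mathbb F$ such that $e=d$ and $m=r$ under $\zeta$. The tree is $\mathtt{Id}(\ulcorner X\urcorner,{\downarrow}e,{\downarrow}d)$, and reflexivity is $(r,\top)$. Put
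$${\downarrow}(m,\zeta)=m,\qquad {\uparrow}(n,\varphi,(m,\zeta))=(\mathtt{st}(n,\varphi,m),\varphi\wedge\zeta).$$
The eliminator based at $e$, with motive $C$ and method $z$, sends $d$ and $(m,\zeta)$ to
$${\uparrow}\big(\mathtt J(\ulcorner X\urcorner,{\downarrow}e,\langle d'\rangle\langle w\rangle\ulcorner C(d',w)\urcorner,{\downarrow}z,{\downarrow}d,m),\ \zeta,\ z\big).$$
This is well typed because $(m,\zeta)$ is reflexivity under $\zeta$. Taking $\zeta=\top$ gives the β law.

*Natural numbers.* The carrier consists inductively of quadruples $(m,\zeta,\sigma,e)$. Here $m:o$, the topes satisfy $\zeta\wedge\sigma=\bot$, and $e$ is a quadruple defined under $\sigma$. We set ${\downarrow}(m,\zeta,\sigma,e)=m$ and require $m=\mathtt{zero}$ under $\zeta$ and $m=\mathtt{suc}({\downarrow}e)$ under $\sigma$. Formally, this is the total space of an inductive family indexed by $m$.

The tree is $\mathtt N$. Zero is $(\mathtt{zero},\top,\bot,[\,])$, and the successor of $e$ is $(\mathtt{suc}({\downarrow}e),\bot,\top,e)$. Put
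$${\uparrow}(n,\varphi,(m,\zeta,\sigma,e))=(\mathtt{st}(n,\varphi,m),\ \varphi\wedge\zeta,\ \varphi\wedge\sigma,\ e).$$
For a motive $C$ and methods $z,s$, define by recursion
$$\mathrm{rec}(m,\zeta,\sigma,e)={\uparrow}\big(\mathtt{rec}(\langle d\rangle\ulcorner Cd\urcorner,{\downarrow}z,\langle d\rangle\langle w\rangle{\downarrow}s(d,w),m),\ \zeta\vee\sigma,\ [z,\,s(e,\mathrm{rec}\,e)]\big).$$
The quadruple is zero under $\zeta$ and the successor of $e$ under $\sigma$. Hence the definition is well typed and satisfies both β laws.

No clause depends on the level at which its arguments are regarded, so cumulativity is inherited from $\mathbf E$.

**Definition 4.1.4.** Apply Construction 4.1.3 to the syntax of $\mathbf E$. Initiality gives a translation $t\mapsto t^\circ$, computed by recursion on expressions.

For a context $\Gamma$ of $\mathcal T$, let $\Gamma^\flat$ be the elementary context in which each term variable is replaced by a name. Define $\xi:\Gamma^\flat\to\Gamma^\circ$ from left to right. It keeps index variables, and at a term variable of type $A$ with name $k$ it uses ${\uparrow}_{A^\circ[\xi]}\mathtt{var}\,k$. The *quotations* of a type and a term are the trees
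$$Q(A)=\ulcorner A^\circ[\xi]\urcorner,\qquad Q(t)={\downarrow}(t^\circ[\xi]).$$

### 4.2 Trees as partial expressions

Equip $\mathcal T$ with the covers $\{\Gamma.\varphi_j\}$ for which the finite disjunction $\bigvee_j\varphi_j$ holds in $\Gamma$. Let $\mathcal S$ be its topos of sheaves. By **(T2)**, the presheaves $\mathrm{Ty}_i$ and $\mathrm{Tm}$ are sheaves. Write $\mathrm{Ty}$ for the union of the $\mathrm{Ty}_i$.

Topes form a sheaf, with amalgamation $\bigvee_j(\varphi_j\wedge\psi_j)$. It embeds in $\Omega$ by **(T1)**. Every tope in $\Gamma.\varphi$ is the restriction of one in $\Gamma$, so this subsheaf is closed under dependent conjunction as well as finite joins. The sheafified index terms form a model of $\mathbb S$.

At stage $\Gamma$, an internal function from $\mathrm{Tm}(A)$ to a sheaf is a section of that sheaf over $\Gamma.A$. The same holds for index variables and hypotheses. The operations of $\mathbf T$ therefore act inside $\mathcal S$, with binders given by functions.

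**Construction 4.2.1.** Let $v=\sum_{A:\mathrm{Ty}}\mathrm{Tm}(A)$, and let $o$ be the object of subsets of $\mathrm{Ty}+v$ with at most one element. Put
$$\mathtt{var}\,a=\{a\},\qquad \mathtt{st}(n,\varphi,m)=\{a\mid(\varphi\vee a\in n)\wedge(\varphi\Rightarrow a\in m)\}.$$
The second set equals $m$ under $\varphi$. Any two of its elements lie both in $m$ or both in $n$, so they are equal.

Let $c$ be an operation in **(T3)** or **(T4)**. An argument list for its node constant *describes* a well-typed argument list for $c$ if:

- the index terms and topes in the two lists coincide;
- each type or term belongs to the corresponding tree, at all well-typed values of the bound variables.

Interpret the node constant as the set of all $c(a_1,\dots,a_s)$ for which $a_1,\dots,a_s$ is described. At most one list is described. Indeed, the sort of $a_j$, including the types of its bound variables, is fixed by $a_1,\dots,a_{j-1}$, and then $a_j$ is determined pointwise.

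By Lemma 3.1.2, $\mathcal S$ is now a model of $\mathbf E$. We choose $\mathcal U_0$ large enough to contain the family $\mathrm{Tm}$.

### 4.3 Faithfulness

**Proposition 4.3.1.** *Let $t$ be a type or term in context $\Gamma$. Interpret $Q(t)$ in $\mathcal S$ at stage $\Gamma$, sending each name to the variable it replaces. Then $t\in Q(t)$.*

*Proof.* Construction 2.2.1 gives two internal models of $\mathbf T$ in $\mathcal S$. One comes from $\mathcal T$, and the other from $\mathcal S^\circ$ along the sheafified Yoneda functor. We put a computability structure on their product.

Pairs of index terms or topes have a witness exactly when they are equal, and hypotheses have trivial witnesses. A witness for a pair $(A,X):\mathrm{Ty}_i\times R_i$ is a family $\rho:\mathrm{Tm}(A)\times|X|\to\mathcal U_i$ with the following properties and structure.

- **(W1)** $A\in\ulcorner X\urcorner$.
- **(W2)** $\rho(a,e)$ implies $a\in{\downarrow}e$.
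- **(W3)** Given $a\in n$, and given $e$ and $r:\rho(a,e)$ under $\varphi$, there is a chosen element of $\rho(a,{\uparrow}(n,\varphi,e))$ that equals $r$ under $\varphi$.

A witness for a pair of terms $(a,e)$ is an element of $\rho(a,e)$. Witnesses amalgamate uniquely because disjunctions of topes are unions in $\mathcal S$.

By **(W3)**, every $a$ is related to ${\uparrow}\mathtt{var}\,a$. So if $b(a)\in n(e)$ whenever $a$ is related to $e$, then $\langle e\rangle n(e)$ describes $b$. With **(W1)** and **(W2)** for the arguments, this shows that each node in Construction 4.1.3 contains the result of the corresponding operation of $\mathbf T$. In particular, **(W1)** holds for every type former. We now give $\rho$ and check the rest.

*Products and sums.* Put
$$\rho_\Pi(f,g)=\textstyle\prod_{a,e}\prod_{r:\rho_A(a,e)}\rho_{B(a,e,r)}(fa,ge),\qquad \rho_\Sigma((a,b),(e,d))=\sum_{r:\rho_A(a,e)}\rho_{B(a,e,r)}(b,d),$$
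and $\rho_{\mathbf 1}=1$. The tree ${\downarrow}g$ contains $\lambda a.fa$, which is $f$. The other η laws give **(W2)** for sums and the unit. For **(W3)**, apply **(W3)** to the components, using the nodes $\mathtt{app}$, $\mathtt{fst}$ and $\mathtt{snd}$. The term formers and their equations are those of products and sums in $\mathcal S$.

*Extension types.* A witness for $(f,g)$ is a family $r_y:\rho_{Ay}(fy,gy)$ under $\psi y$ that equals the witness $r'_y$ of the prescribed boundary under $\chi y$. This gives the bijection of **(T4)**, and **(W2)** follows from the η law. For **(W3)**, apply **(W3)** at $Ay$ to $fy\in\mathtt{eapp}(c,n,y)$, the tope $\varphi\vee\chi y$, and the witness $[r_y,r'_y]$.

*Universes.* A witness for the pair of terms $(b,X)$ is a witness for the pair of types $(\mathsf{El}_i\,b,X)$. Then **(W2)** follows from **(W1)**.

For **(W3)**, suppose that $b\in n$ and that $(\mathsf{El}_i\,b,X)$ has a witness $\rho_X$ under $\varphi$. Let $G={\uparrow}(n,\varphi,X)$. For $a:\mathsf{El}_i\,b$ and $(m,e):|G|$, consider
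$$(a\in m)\times([\varphi]\to\rho_X(a,e)).$$
Under $\varphi$ we have $m={\downarrow}e$, so by **(W2)** the second projection is an isomorphism with $\rho_X(a,e)$. Define $\rho_G(a,(m,e))$ by realigning onto $\rho_X(a,e)$ along $\varphi$ in $\mathcal S$.

Condition **(W1)** for $G$ follows from the definition of $\mathtt{st}$, and **(W2)** is the first projection. For **(W3)**, let $a\in n'$ and let a witness for $(a,(m,e))$ be given under $\varphi'$. Under $\varphi$, **(W3)** for $X$ relates $a$ to $e'={\uparrow}_X(n',\varphi',e)$. Thus $a\in{\downarrow}e'$ under $\varphi$ and $a\in m$ under $\varphi'$, so
$$a\in\mathtt{st}(n',\varphi\vee\varphi',[{\downarrow}e',m]).$$
These two facts form the required element, which equals the given one under $\varphi'$. Under $\varphi$, both $\rho_G$ and its operation **(W3)** equal those of $X$.

*Identity types.* Let the endpoints have witnesses $r:\rho(a,e)$ and $r':\rho(b,d)$. Relate $w$ to $(m,\zeta)$ when $w\in m$ and, under $\zeta$, both $(a,e,r)=(b,d,r')$ and $w=\mathsf{refl}$. This is a proposition. It holds of reflexivity and satisfies **(W2)**, and it satisfies **(W3)** by the definition of $\mathtt{st}$.

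For the eliminator, apply **(W3)** at the motive to the node $\mathtt J$, the tope $\zeta$, and the witness of the method. This is well typed by the β law of $\mathbf T$. When $\zeta=\top$ it returns the witness of the method.

*Natural numbers.* By recursion, relate $a$ to $(m,\zeta,\sigma,e)$ when:

- $a\in m$;
- $a=0$ under $\zeta$;
- under $\sigma$, $a$ is the successor of some $a'$ related to $e$.

Since $a'\in{\downarrow}e$, the element $a'$ is unique. Zero and successor preserve this relation, and **(W2)** and **(W3)** hold as for identity types.

The witness for the recursor is defined by recursion on the quadruple. Apply **(W3)** at the motive to the node $\mathtt{rec}$ and the tope $\zeta\vee\sigma$. Under $\zeta$ use the witness of $z$. Under $\sigma$ apply the witness of $s$ to the recursive result. Both β laws follow from the equation in **(W3)**.

Cumulativity again follows from Corollary 2.1.2, so we have a computability structure. At stage $\Gamma$, **(W3)** relates the variables of $\Gamma$ successively to the entries of $\xi$. Lemma 2.2.3 gives a witness for $(t,t^\circ[\xi])$. Now apply **(W1)** or **(W2)**. ∎

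**Corollary 4.3.2.** *Two types, or two terms of one type, are equal in $\mathbf T$ if and only if their quotations are equal in $\mathbf E$.*

*Proof.* The translation is a morphism of models, so it preserves equality. Conversely, if $Q(t)=Q(u)$, then at stage $\Gamma$ both $t$ and $u$ belong to a set with at most one element. They are thus equal sections of the sheaf of types or terms. ∎

### 4.4 Equivalence with the chain problem

**Lemma 4.4.1.** *From an instance of the chain problem one can compute terms $t_0,u_0$ of $\mathbf T$ that are unequal exactly when the instance is solvable.*

*Proof.* For $0\le j\le r$, take term variables
$$F_j:\mathsf N\to\mathsf{Ext}_{x_{\le j}}(\mathsf N;\chi_j\mapsto0),\qquad G_j:\mathsf{Ext}_{x_{<j}}\big(\mathsf{Ext}_{x_j\mid\psi_j}(\mathsf N)\to\mathsf N\big).$$
Put $t_{r+1}=0$ and $u_{r+1}=1$. Define
$$t_j=G_j\,x_{<j}\,(\lambda x_j.\,F_j\,t_{j+1}\,x_{\le j}),$$
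and define $u_j$ in the same way. By Construction 4.1.3, $Q(t_j)$ is
$$\mathtt{st}\Big(\mathtt{app}\big(\dots,\mathtt{elam}(\dots,\lambda x_j.\,\mathtt{st}(\mathtt{eapp}(\dots,\mathtt{app}(\dots,Q(t_{j+1})),x_{\le j}),\chi_j,\mathtt{zero}))\big),\bot,[\,]\Big).$$
The omitted arguments are the same for $u_j$, and we choose the same elementary forms for them. By Definition 3.3.1, $Q(t_j)\not\approx_pQ(u_j)$ exactly when some $q\supseteq p$ satisfies
$$\psi_j\in q,\qquad\chi_j\notin q,\qquad Q(t_{j+1})\not\approx_qQ(u_{j+1}).$$
The heads of $Q(t_{r+1})$ and $Q(u_{r+1})$ always clash, and every point contains a point over the empty list. The result follows from Proposition 3.3.2 and Corollary 4.3.2. ∎

*Proof of Theorem 1.3.1.* Equality reduces to the chain problem by Corollaries 4.3.2 and 3.3.3. The converse reduction is Lemma 4.4.1.

To check a fully annotated expression, check its subexpressions recursively. The remaining premises of its rule are equalities between well-formed expressions and entailments between topes. By the translation and Corollary 3.1.3, the latter are entailments of $\mathbb S$, and so are decided by instances with $r=0$. Conversely, $t=u$ exactly when $\lambda.\,t$ has type $\mathsf{Ext}(A;\top\mapsto u)$. Types are compared through their codes.

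Sections 4.1–4.3 treat each instance of **(T4)** separately. They therefore apply unchanged to the closed variant. ∎

## 5 Applications

### 5.1 Decidable theories of shapes

**Corollary 5.1.1.** *Equality and type checking are decidable, for $\mathbf T$ and for its closed variant, in each of the following cases.*

1. *The signature and axioms are finite, and each list of variables supports only finitely many index terms up to provable equality.*
2. *The axioms are Horn clauses and entailment is decidable.*
3. *Each atomic tope has a complementary tope in the same variables, and entailment is decidable.*

*Proof.* In each case we decide the chain problem.

(1) Search for a finite set of terms that contains the variables and is provably closed under the function symbols. This bounds the size of every $M_p$. Enumerate the models of at most that size and the homomorphisms between them.

(2) After distributing disjunctions, assume that each $\psi_j$ is a conjunction of atoms. If $\psi_0\wedge\dots\wedge\psi_j\vdash\chi_j$ for some $j$, there is no chain. Otherwise, the models presented by these conjunctions form a chain, since a tope holds in a presented model only if the presentation entails it.

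(3) Here $p\subseteq q$ forces $p$ to be the restriction of $q$. A chain therefore exists exactly when $\bigwedge_j\psi_j\nvdash\bigvee_j\chi_j$. ∎

**Corollary 5.1.2.** *Simplicial type theory, with natural numbers and cumulative universes, has decidable equality and type checking.*

This is case (1), which also covers distributive lattices and De Morgan algebras. Case (2) covers commutative rings, where entailment is ideal membership in polynomial rings over $\mathbb Z$. Case (3) covers the valid sequents of linear integer arithmetic and of the ordered field of real numbers.

### 5.2 Decidable entailment is not enough

**Theorem 5.2.1.** *There is a shape theory with decidable entailment for which judgmental equality is undecidable, even in the closed variant.*

*Proof.* Take propositional symbols $\alpha_e,\beta_e,\gamma_{e,s}$ for $e,s\in\mathbb N$, and the axioms $\alpha_e\vdash\beta_e$. Whenever machine $e$ halts after exactly $s$ steps, add
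$$\top\vdash\beta_e\vee\gamma_{e,s},\qquad\alpha_e\wedge\gamma_{e,s}\vdash\bot.$$

Consider a valuation of finitely many symbols, including $\alpha_e$ and $\beta_e$ for each index $e$ that occurs. Suppose it satisfies the axioms mentioning only those symbols, which is a decidable condition. Then it extends to a model: for each remaining $e$ make $\alpha_e$ false and $\beta_e$ true, and give each missing $\gamma_{e,s}$ the value $\neg\beta_e$. Hence entailment is decidable.

Now ask for points $p_0\subseteq p_1$ with $\beta_e\notin p_0$ and $\alpha_e\in p_1$. If machine $e$ halts after $s$ steps, then $\gamma_{e,s}\in p_0\subseteq p_1$, which is impossible. If it does not halt, make all symbols with index $e$ false in $p_0$, and add $\alpha_e,\beta_e$ to obtain $p_1$.

This instance is therefore solvable exactly when machine $e$ does not halt. It has no index variables, so the terms of Lemma 4.4.1 belong to the closed variant, where the same proof applies. ∎

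### 5.3 Injectivity of type formers

**Corollary 5.3.1.** *For every shape theory, $\Pi AB=\Pi A'B'$ implies $A=A'$ and $B=B'$. The formers $\Sigma$, $\mathsf{Id}$ and $\mathsf{Ext}$ are likewise injective in their type, term and tope arguments.*

*Proof.* We have $Q(\Pi AB)=\mathtt{Pi}(Q(A),\lambda k.Q(B))$. Make the arguments elementary and apply Proposition 3.3.2 in both directions. This gives $Q(A)=Q(A')$ and $Q(B)=Q(B')$. Apply Corollary 4.3.2, first in $\Gamma$ and then in $\Gamma.A$. The other formers are treated in the same way, using clause (c) for topes. ∎

## 6 Conclusions and future work

Equality in type theory with shapes is exactly as hard as finding chains of homomorphisms between models of the shape theory. Realignment in sheaf topoi allows one proof to cover all shape theories, whether or not their sheaves form a presheaf topos.

### 6.1 Prospects for a practical algorithm

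Our procedure finds elementary trees by proof search, and we make no claim about its efficiency or about the algorithm implemented in Rzk. Construction 4.1.3 suggests a direct evaluator, which remains to be verified. We have not treated Kan operations, modalities, or index sorts that are themselves types. For the closed variant we have proved the upper bound and the undecidability result, but not a converse reduction for every shape theory.

## References

- [BKS23] R. Bocquet, A. Kaposi, C. Sattler. For the metatheory of type theory, internal sconing is enough. FSCD 2023.
- [BS91] U. Berger, H. Schwichtenberg. An inverse of the evaluation functional for typed λ-calculus. LICS 1991.
- [CCHM18] C. Cohen, T. Coquand, S. Huber, A. Mörtberg. Cubical type theory: a constructive interpretation of the univalence axiom. Proceedings of TYPES 2015, 2018.
- [CHM18] T. Coquand, S. Huber, A. Mörtberg. On higher inductive types in cubical type theory. LICS 2018.
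- [Coq19] T. Coquand. Canonicity and normalization for dependent type theory. *Theoretical Computer Science* 777, 2019.
- [FS99] M. Fiore, A. Simpson. Lambda definability with sums via Grothendieck logical relations. TLCA 1999.
- [GH04] N. Gambino, M. Hyland. Wellfounded trees and dependent polynomial functors. Proceedings of TYPES 2003, 2004.
- [GSACB22] D. Gratzer, J. Sterling, C. Angiuli, T. Coquand, L. Birkedal. Controlling unfolding in type theory. arXiv:2210.05420.
- [GSS22] D. Gratzer, M. Shulman, J. Sterling. Strict universes for Grothendieck topoi. arXiv:2202.12012.
- [KSA26] N. Kudasov, V. Sim, B. Ahrens. Rzk: a proof assistant for synthetic ∞-categories. arXiv:2607.12207.
- [Laf88] Y. Lafont. *Logiques, catégories et machines*. PhD thesis, Université Paris 7, 1988.
- [OP16] I. Orton, A. M. Pitts. Axioms for modelling cubical type theory in a topos. CSL 2016.
- [RS17] E. Riehl, M. Shulman. A type theory for synthetic ∞-categories. *Higher Structures* 1, 2017.
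- [SA21] J. Sterling, C. Angiuli. Normalization for cubical type theory. LICS 2021.
- [WABN22] J. Weinberger, B. Ahrens, U. Buchholtz, P. North. Synthetic Tait computability for simplicial type theory. Abstract, TYPES 2022.
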